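\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hT}{\widehat{\mathbf{T}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
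\newcommand{\cL}{\mathcal{L}}
\newcommand{\oPi}{\overline{\Pi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Matrix Bernstein-gamma functions, a determinantal factorisation, and asymptotics of exponential functionals of Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\xi,J)$ be a Markov additive process with $N$ modulating states and let $I_t=\int_0^te^{-\xi_s}\D s$. We construct a matrix-valued bivariate Bernstein-gamma function which gives the joint Mellin transform of $(e^{-\xi},I)$ at an exponential time. It is invertible, and its determinant is a product of ratios of scalar Bernstein-gamma functions. Thus the Wiener--Hopf factorisation of exponential functionals survives Markov modulation as a determinantal identity. We use this function to find the behaviour of $\E[F(I_t)]$, as $t\to\infty$, whenever the process oscillates, or drifts to $-\infty$ without positive exponential moments. No moment, tail regularity or non-lattice condition is imposed. In the first case the size-biased law of $I_t$ converges. In the second it approaches a simplex whose $N$ vertices are given by the columns of the inverse of the matrix Bernstein-gamma function, and its coordinates are the rates of one large jump from each state. Every non-empty closed connected subset of the simplex occurs as a limit set. In particular, for $N\geq2$ there is in general no limit law, even if the overall right tail is a pure power.
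\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Let $(\xi,J)$ be a Markov additive process (MAP) whose modulator $J$ is an irreducible Markov chain on $\{1,\dots,N\}$, and put
\[
I_t:=\int_0^te^{-\xi_s}\D s,\qquad t\geq0.
\]
For $N=1$ this is the exponential functional of a L\'evy process, surveyed in \cite{BY,MS2}. For $N\geq2$ it is the clock in the Lamperti representation of real-valued self-similar Markov processes \cite{CPR}, and it appears in multi-type fragmentations \cite{Ste} and in perpetuities with regime switching \cite{BeSi}.

The scalar theory rests on Bernstein-gamma functions. Patie and Savov \cite{PS} expressed through them the Mellin transform of $I$ at an exponential time. Minchev and Savov \cite{MS} used the bivariate version of \cite{BS} to treat deterministic horizons. They proved that if a L\'evy process has finite negative mean and a regularly varying right tail, then the size-biased law of $I_t$ converges, and they identified the limit. They asked how universal such a limit is, and they proposed matrix-valued bivariate Bernstein-gamma functions as a route to more general self-similar Markov processes. We construct these functions and use them to answer the question for MAPs.

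The scalar method does not extend directly. It splits a recurrence for the Mellin transform into two, one for each Wiener--Hopf factor, and then applies Spitzer's formula. For a MAP the factors are matrices which do not commute, and their entries have no Spitzer formula.

Our first result is that the recurrence nevertheless has a canonical invertible matrix solution $\bW$, see Theorem \ref{thm:W}. Its determinant can be computed exactly, see Theorem \ref{thm:det}. Consequently the determinant of the matrix of Mellin transforms of $I$ is, up to a constant, the Mellin transform of a product of $N$ independent exponential functionals of L\'evy processes, see Theorem \ref{thm:fact}.

Our second result, Theorem \ref{thm:main}, concerns $t\to\infty$. If the process drifts to $-\infty$ and has no positive exponential moment, then
\begin{equation}\label{eq:intro}
\E_i[F(I_t)]=\sum_{j=1}^Nr_j(t)\int F\,\D\nu_{ij}+o\Big(\sum_{j=1}^Nr_j(t)\Big).
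\end{equation}
The measures $\nu_{ij}$ have Mellin transform $\Gamma(z)\bW(0,z)^{-1}$, and the rates $r_j$ depend neither on $F$ nor on the initial state $i$. The shape of the law is therefore always determined by $N-1$ numbers, whatever the tails. These numbers need not converge, and Corollary \ref{cor:simplex} describes exactly how they can behave. If the process oscillates, the $N$ terms collapse to one and there is always a limit law.

Section \ref{sec:prelim} contains notation and discusses the method and earlier work. Sections \ref{sec:main} and \ref{sec:W} state the results on exponential functionals and on matrix Bernstein-gamma functions. These are proved in Sections \ref{sec:proofI} and \ref{sec:proofW} respectively. Three auxiliary lemmas are proved in Section \ref{sec:aux}.

\section{Preliminaries, methodology, background, and open problems}\label{sec:prelim}

\subsection{Notation}
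For $A\subset\R$ we put $\C_A:=\{z\in\C:\Re z\in A\}$. The norm $|\cdot|$ of a vector or matrix is the sum of the moduli of its entries, and $\one$ is the column of ones. For functions on $(0,\infty)$, $*$ is convolution, $\widehat f(q):=\int_0^\infty e^{-qt}f(t)\D t$, and
\[
[f]_n:=\int_n^{n+1}|f(t)|\D t .
\]
We write $f\asymp g$ if $f/g$ is bounded away from zero and infinity. The letters $c,C,\delta$ denote positive constants which may change between lines.

\subsection{Markov additive processes and the Mellin recurrence}
We refer to \cite[Chapter XI]{Asm} and \cite[Appendix]{DDK} for the basic facts. The chain $J$ has generator $Q=(q_{jk})$ and invariant law $\varpi$, a row vector. While $J=j$, the process $\xi$ moves as a L\'evy process with L\'evy measure $\Pi_{jj}$. At a transition from $j$ to $k$ it makes a jump with law $\Pi_{jk}/q_{jk}$. Under $\Pb_i$ the process starts from $(0,i)$. We write $\bE[Z;J_t]$ for the matrix with entries $\E_i[Z;J_t=j]$. The matrix exponent is defined by $\bE[e^{z\xi_t};J_t]=e^{t\Psi(z)}$ for $z\in i\R$. We put
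\[
I_{s,t}:=e^{\xi_s}(I_t-I_s),\qquad I^*_t:=e^{\xi_t}I_t .
\]
Thus $I_{s,t}$ is the exponential functional of the path on $[s,t]$. Under $\Pb_\varpi$, the reversed path $(\xi_{(t-s)-}-\xi_t,J_{(t-s)-})_{s\leq t}$ is the dual MAP, and $I_t^*$ is its exponential functional. The exponent of the dual is a diagonal conjugate of the transpose of $\Psi(-z)$.

For $q>0$, the \emph{matrix bivariate Bernstein-gamma function} $\bW(q,z)$, $z\in\C_{[0,1]}$, is the solution of
\begin{equation}\label{eq:rec}
\bW(q,z+1)=\bW(q,z)\big(q-\Psi(-z)\big),\quad z\in i\R,\qquad \bW(q,0)=\Id,
\end{equation}
singled out in Theorem \ref{thm:W}. For $N=1$ and $q-\Psi(z)=\phi_+(-z)\phi_-(z)$, it equals $\phi_+(0)W_{\phi_+}(z)/W_{\phi_-}(1-z)$, where $W_\phi$ is the Bernstein-gamma function of $\phi$. This follows from Theorem \ref{thm:W} and the formula of \cite{PS},
\begin{equation}\label{eq:PS}
\E\big[I_{\mathbf e_q}^{z-1}\big]=\phi_-(0)\frac{\Gamma(z)W_{\phi_-}(1-z)}{W_{\phi_+}(z)},\qquad z\in\C_{(0,1)},
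\end{equation}
in which $\mathbf e_q$ is an independent exponential time of rate $q$.

Let $L_t$ be the time spent by $J$ in the state $N$ up to $t$, and let $\tau$ be its right-continuous inverse. Under $\Pb_N$, the \emph{embedded process} $X_\ell:=\xi_{\tau_\ell}$ is a L\'evy process. We have $\tau_\ell\geq\ell$ and $\E[\tau_1]=1/\varpi_N$. Writing $I^X$ for the exponential functional of $X$,
\begin{equation}\label{eq:embed}
I_t\geq I^X_{L_t}.
\end{equation}
Our only hypothesis for the large-time results is the following.
\begin{itemize}
\item[(H)] Either $X$ oscillates, or $X$ drifts to $-\infty$ and $\E[e^{\theta X_1}]=\infty$ for all $\theta>0$.
\end{itemize}
If $\xi_1$ is integrable, then $\E[X_1]=\E_\varpi[\xi_1]/\varpi_N$. The condition on exponential moments holds as soon as one of the measures $\Pi_{jk}$ has no positive exponential moment at infinity.

\subsection{Methodology}
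The starting point is a pathwise Beta integral. It shows that the kernels
\begin{equation}\label{eq:T}
\bT(u,v;t):=\frac1{\Gamma(u-v)}\bE\big[e^{-v\xi_t}I_t^{u-v-1};J_t\big],\qquad 0\leq\Re v<\Re u\leq1,
\end{equation}
satisfy $\bT(u,v)*\bT(v,w)=\bT(u,w)$. No matrices need to be commuted for this. Their Laplace transforms $\hT_q(u,v)$ thus form the flow of a linear differential equation in $u$. A cyclic identity computes the trace of its coefficient, and hence the determinant of the flow.

Under (H), the kernels with $u,v$ inside the strip are dominated by one subexponential weight $w$. The main estimate, Proposition \ref{prop:key}, says that convolving $\E[I_t^{-1/2}]$ with the tail of $w$ has a negligible effect. The flow property then expresses every Mellin transform of $I_t$, asymptotically, as a fixed matrix applied to one vector of length $N$. This is the source of the $N$ terms in \eqref{eq:intro}. No Tauberian theorem is needed.

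\subsection{Background and previous results}
For L\'evy processes, $\E[F(I_t)]$ was studied under exponential moment conditions in \cite{LX,PPS}, under Spitzer's condition in \cite{PS}, and under regular variation of the right tail in \cite{Xu,MS}. Recent local limit theorems in the heavy-tailed setting are in \cite{WX}. The case $N=1$ of Corollary \ref{cor:RV} is \cite[Theorem 3.1]{MS}. Our subject is $N\geq2$.

For MAPs, the recurrence for the Mellin transform appears in \cite{KKPW}, where it is solved in an example related to stable processes. Moments for monotone MAPs are treated in \cite{Ste}, and finiteness and tails of $I_\infty$ in \cite{AW,BeSi}. Survival asymptotics for branching processes in a finite Markov environment, whose associated walk has bounded steps, are found in \cite{GLL}. We know of no earlier general solution of the matrix recurrence, and of no large-time results for $I_t$ in the heavy-tailed modulated case.

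Several ingredients have known ancestors. Convolution identities for moments of $I_t$ with $N=1$ are in \cite{PSS}. Lemma \ref{lem:cyc} is the trace version of an identity of Chaumont, Hobson and Yor \cite{CHY}. The uniqueness in Theorem \ref{thm:W} follows Wielandt's argument for the gamma function \cite{Rem}. Factorising a determinant by successive Schur complements is familiar from Markov loop measures \cite{LJ}. The ratio estimates of Lemma \ref{lem:g} are of the type found in \cite{CE,Sto}. Convolution algebras with subexponential weights go back to \cite{CNW}. The use of an infinite expected lifetime in the oscillating case is inspired by \cite{BD}.

\subsection{Open problems}
We do not treat large times when $X$ drifts to $-\infty$ and has a positive exponential moment. We also do not know when $\bW$ itself, rather than its determinant, splits into two factors with a probabilistic meaning. Finally, the proof of the flow identity does not use the finiteness of the state space. It is natural to look for an analogue of Theorem \ref{thm:main} for the modulators on the sphere which arise from self-similar processes in $\R^d$.

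\section{Main results on exponential functionals}\label{sec:main}

We call $F:(0,\infty)\to\R$ \emph{admissible} if it is continuous and $x^aF(x)$ is bounded for some $a\in(0,1)$. We put
\[
m(t):=\sum_{i=1}^N\E_i\big[I_t^{-1/2}\big],\qquad u_t(x,k):=\E_k\big[\exp(-e^{-x}I_t)\big].
\]
The second quantity is the probability that the process started from $(x,k)$, and killed at rate $e^{-\xi}$, is alive at time $t$. Hence
\[
\beta_j(t,M):=\sum_{k=1}^N\int_{(M,\infty)}u_t(x,k)\,\Pi_{jk}(\D x)
\]
is the rate, in state $j$, of those jumps larger than $M$ which are followed by survival for a time $t$.

\begin{theorem}\label{thm:main}
Assume (H), and let $F$ be admissible.
\begin{enumerate}
\item For all $i$, $a\in(0,1)$ and $s>0$, we have $\E_i[I_t^{-a}]\asymp m(t)$ and $m(t+s)\sim m(t)$ as $t\to\infty$. Moreover,
\begin{equation}\label{eq:rate}
\widehat m(q)\asymp\exp\Big(\int_1^\infty e^{-qt}\Pb(X_t\geq0)\frac{\D t}t\Big),\qquad q\in(0,1].
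\end{equation}
\item If $X$ oscillates, there are non-zero measures $\nu_i$ on $(0,\infty)$ such that
\[
\lim_{t\to\infty}\frac{\E_i[F(I_t)]}{m(t)}=\int F\,\D\nu_i,\qquad
\int x^{z-1}\nu_i(\D x)=\lim_{q\downarrow0}\frac{\Gamma(z)\big(\bW(q,z)^{-1}\one\big)_i}{\widehat m(q)},\quad z\in\C_{(0,1)}.
\]
\item Let $X$ drift to $-\infty$. For $z\in\C_{(0,1)}$ the limit $\bW(0,z):=\lim_{q\downarrow0}\bW(q,z)$ exists and is invertible, and the measures
\[
\nu_{ij}(\D x):=\int_0^\infty\Pb_i(I_s\in\D x,J_s=j)\D s\quad\text{satisfy}\quad\Big(\int x^{z-1}\nu_{ij}(\D x)\Big)_{i,j}=\Gamma(z)\bW(0,z)^{-1}.
\]
There are functions $r_1,\dots,r_N\geq0$, independent of $i$ and $F$, with $\sum_jr_j(t)\asymp m(t)$ and
\begin{equation}\label{eq:main}
\E_i[F(I_t)]=\sum_{j=1}^Nr_j(t)\int F\,\D\nu_{ij}+o(m(t)),\qquad t\to\infty .
\end{equation}
They are identified by
\begin{equation}\label{eq:jump}
\lim_{M\to\infty}\limsup_{t\to\infty}\frac{|r_j(t)-\beta_j(t,M)|}{m(t)}=0 .
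\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Relation \eqref{eq:jump} is a one-large-jump principle which requires no subexponentiality of the jumps. If $\Pb(X_t\geq0)\to\rho\in(0,1)$, then \eqref{eq:rate} and the monotonicity of $m$ give $m(t)\asymp t^{\rho-1}\ell(t)$ with $\ell$ slowly varying.
\end{remark}

The rates are explicit when the overall right tail is regularly varying. Put $\oPi_j(x):=\sum_k\Pi_{jk}((x,\infty))$ and $\oPi:=\sum_j\oPi_j$. Nothing is assumed below about the individual $\oPi_j$.

\begin{corollary}\label{cor:RV}
Let $\mu:=\E_\varpi[\xi_1]\in(-\infty,0)$, and let $\oPi$ be regularly varying with index $-\alpha<-1$. Then, for admissible $F$,
\[
\E_i[F(I_t)]=\sum_{j=1}^N\oPi_j(|\mu|t)\int F\,\D\nu_{ij}+o\big(\oPi(t)\big).
\]
\end{corollary}

Next we describe all limit laws. Fix $a\in(0,1)$, and let $\Delta$ be the simplex of probability vectors in $\R^N$. For $t>0$ and $\bc\in\Delta$, define probability laws on $\{1,\dots,N\}\times(0,\infty)$ by
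\[
\lambda_t(i,\D x)\propto x^{-a}\Pb_\varpi(J_0=i,I_t\in\D x),\qquad\lambda^{\bc}(i,\D x)\propto\varpi_ix^{-a}\sum_jc_j\nu_{ij}(\D x).
\]

\begin{corollary}\label{cor:simplex}
In case (3) of Theorem \ref{thm:main}, let $\mathcal K\subset\Delta$ be the set of limit points of $\br(t)/|\br(t)|$, where $\br=(r_j)_j$.
\begin{enumerate}
\item The map $\bc\mapsto\lambda^{\bc}$ is injective. The laws $\lambda_t$, $t\geq1$, are tight, and their set of limit points is $\{\lambda^{\bc}:\bc\in\mathcal K\}$.
\item The set $\mathcal K$ is closed and connected. Every non-empty closed connected subset of $\Delta$ arises in this way, for any given $Q$, from a MAP with finite negative mean and $\oPi(x)=x^{-2}/2$ for $x\geq1$.
\item If $\mathcal K$ contains the $i$th vertex of $\Delta$ and some other vertex, then the law proportional to $x^{-a}\Pb_i(I_t\in\D x)$ does not converge.
\end{enumerate}
\end{corollary}

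The last result of this section holds for every MAP. Let $D_k(z)$ be the determinant of the upper left $k\times k$ block of $q-\Psi(z)$, and let $D_0:=1$.

\begin{theorem}\label{thm:fact}
Let $q>0$. Each $\Psi_k:=-D_k/D_{k-1}$ is the exponent of a killed L\'evy process. Denote by $I_{\Psi_k}$ its exponential functional, and write its Wiener--Hopf factorisation as $\Psi_k(z)=-\phi_{k,+}(-z)\phi_{k,-}(z)$. Then, for $z\in\C_{(0,1)}$,
\begin{equation}\label{eq:fact}
\det\bE\big[I_{\mathbf e_q}^{z-1};J_{\mathbf e_q}\big]=\frac{q^N}{\det(q-Q)}\prod_{k=1}^N\E\big[I_{\Psi_k}^{z-1}\big]
=q^N\Gamma(z)^N\prod_{k=1}^N\frac{W_{\phi_{k,-}}(1-z)}{\phi_{k,+}(0)W_{\phi_{k,+}}(z)} .
\end{equation}
\end{theorem}

\begin{remark}
The $\Psi_k$ depend on the order in which the states are listed, but the left-hand side of \eqref{eq:fact} does not. Hence the law of the product of independent copies of $I_{\Psi_1},\dots,I_{\Psi_N}$ is the same for all $N!$ orders.
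\end{remark}

\section{Matrix Bernstein-gamma functions}\label{sec:W}

The first two theorems of this section hold for every MAP.

\begin{theorem}\label{thm:W}
For each $q>0$ there is a unique matrix function $\bW(q,\cdot)$ which is continuous on $\C_{[0,1]}$, is holomorphic on $\C_{(0,1)}$, solves \eqref{eq:rec}, and satisfies
\begin{equation}\label{eq:growth}
\sup_{z\in\C_{(0,1)}}(1-\Re z)^2\,|\Gamma(1-z)\bW(q,z)|<\infty .
\end{equation}
It is invertible on $\C_{[0,1]}$, and for $0\leq\Re v<\Re u\leq1$,
\begin{equation}\label{eq:Mellin}
\int_0^\infty e^{-qt}\,\bE\big[e^{-v\xi_t}I_t^{u-v-1};J_t\big]\D t=\Gamma(u-v)\,\bW(q,u)^{-1}\bW(q,v).
\end{equation}
\end{theorem}

For $z\in\C_{(0,1)}$ and $y\neq0$ put
\[
\bh(z;t):=\bE\Big[\frac{e^{-z\xi_t}}{I_t};J_t\Big]-\frac{e^{-t}}t\Id,\qquad
\Lambda_q(\D y):=\int_0^\infty e^{-qt}\sum_i\Pb_i(\xi_t\in\D y,J_t=i)\frac{\D t}t,
\]
and let $\widehat\bh_q(z)$ be the Laplace transform of $\bh(z;\cdot)$.

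\begin{theorem}\label{thm:det}
For $q>0$ and $z\in\C_{(0,1)}$,
\begin{gather}
\partial_z\bW(q,z)^{-1}=\big(\widehat\bh_q(z)-\log(1+q)\Id\big)\bW(q,z)^{-1},\label{eq:ODE}\\
\det\bW(q,z)=\det(q-Q)^z\exp\Big(\int_{\R\setminus\{0\}}\Big(z-\frac{1-e^{-zy}}{1-e^{-y}}\Big)\Lambda_q(\D y)\Big).\label{eq:det}
\end{gather}
\end{theorem}

Under (H) we can control the flow up to $q=0$, even when $\bW(q,z)^{-1}$ blows up there.

\begin{theorem}\label{thm:kernel}
Assume (H), and let $0<\Re v<\Re u<1$. Then $\bT(u,v;\cdot)$ is integrable, and
\[
[\bT(u,v)]_n\leq\frac Cn\,\E_N\big[e^{-|\xi_n|};J_n=N\big]=O(n^{-3/2}),\qquad n\geq1 .
\]
The matrix $\hT_0(u,v):=\int_0^\infty\bT(u,v;t)\D t$ is invertible and holomorphic in $u$.
\end{theorem}

\section{Proofs on Bernstein-gamma functions}\label{sec:proofW}

We begin with three lemmas whose proofs are in Section \ref{sec:aux}.

\begin{lemma}\label{lem:mom}
There is $C$ such that, for all $i$, $t>0$ and $a,b\in[0,1)$,
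\[
\E_i\big[I_t^{-a}(I_t^*)^{-b}\big]\leq\frac{C\,(1\wedge t)^{-a-b}}{(1-a)(1-b)},\qquad\E_i[1\wedge|\xi_t|]\leq C\sqrt t .
\]
For $u,v$ in a compact subset of $\C_{(0,1)}$ there are $C,\delta>0$ such that
\[
\big|t^{1-u+v}\bE[e^{-v\xi_t}I_t^{u-v-1};J_t]-\Id\big|\leq Ct^\delta,\qquad t\leq1 .
\]
\end{lemma}

\begin{lemma}\label{lem:g}
Assume (H). There is a sequence $g_n\asymp\E_N[e^{-|\xi_n|};J_n=N]$, $n\geq1$, with the following properties, in which $g(t):=g_{\lfloor t\rfloor}$.
\begin{enumerate}
\item $g_{n+1}\sim g_n$.
\item $\E_i[e^{-\varepsilon|\xi_t|}]\leq C_\varepsilon g(t)$ for all $i$, $\varepsilon>0$ and $t\geq1$.
\item $\inf_{y\in\R}\liminf_{t\to\infty}\E_N[e^{-|\xi_t-y|};J_t=N]/g(t)>0$.
\item $g_kg_n\leq Ck^{-1/2}g_{k+n}$ for $1\leq k\leq n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ext}
There is $C$ such that, for all states $i,j,k,l$, all $t\geq5$, and all $\varphi>0$ for which $\log\varphi$ is $2$-Lipschitz,
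\[
\int_{t-7/2}^{t-5/2}\E_k\Big[\frac{\varphi(\xi_s)}{I_s};J_s=l\Big]\D s\leq C\,\E_i\Big[\frac{(1+|\xi_t|)\varphi(\xi_t)}{1+I_t};J_t=j\Big].
\]
\end{lemma}

Since $e^{-v\xi_t}I_t^{u-v-1}=I_t^{u-1}(I_t^*)^{-v}$, Lemma \ref{lem:mom} shows that $\bT(u,v;t)$ is finite, integrable near $t=0$ and bounded at infinity. It also shows that, for $q>0$, $\hT_q(u,v)$ is continuous on $\{0\leq\Re v<\Re u\leq1\}$ and holomorphic in each variable lying inside the strip. For real $u,v$ all entries of $\bT(u,v;t)$ are strictly positive.

\begin{lemma}\label{lem:flow}
If $0\leq\Re w<\Re v<\Re u\leq1$, then $\bT(u,v)*\bT(v,w)=\bT(u,w)$.
\end{lemma}

\begin{proof}
Let $\mathrm B$ be the Beta function. For every path, the substitution $x=I_s$, $\D x=e^{-\xi_s}\D s$, gives
\begin{align*}
\int_0^te^{-v\xi_s}I_s^{u-v-1}\,e^{-w(\xi_t-\xi_s)}I_{s,t}^{v-w-1}\D s
&=e^{-w\xi_t}\int_0^{I_t}x^{u-v-1}(I_t-x)^{v-w-1}\D x\\
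&=\mathrm B(u-v,v-w)\,e^{-w\xi_t}I_t^{u-w-1}.
\end{align*}
Take expectations and apply the Markov property at $s$. The same identity for the real parts justifies the use of Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:cyc}
For measurable $\varphi\geq0$, with $y/(1-e^{-y})$ read as $1$ at $y=0$,
\[
\tr\bE\Big[\frac{\varphi(\xi_t)}{I_t};J_t\Big]=\frac1t\tr\bE\Big[\frac{\xi_t\,\varphi(\xi_t)}{1-e^{-\xi_t}};J_t\Big].
\]
\end{lemma}

\begin{proof}
By the Markov property, the measure $\sum_i\Pb_i(\,\cdot\,;J_t=i)$ is invariant under exchanging the pieces of the path on $[0,s]$ and $[s,t]$. The exchange preserves $\xi_t$ and replaces $I_t$ by $I^{(s)}:=e^{\xi_s}(I_t-I_s+e^{-\xi_t}I_s)$. Average over $s\in[0,t]$ and use
\[
\int_0^t\frac{\D s}{I^{(s)}}=\int_0^{I_t}\frac{\D x}{I_t-(1-e^{-\xi_t})x}=\frac{\xi_t}{1-e^{-\xi_t}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
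For $v\in i\R$ we have $\bT(v+1,v;t)=e^{t\Psi(-v)}$. So, by Lemma \ref{lem:flow},
\begin{equation}\label{eq:refl}
\hT_q(v+1,z)\hT_q(z,v)=\hT_q(v+1,v)=(q-\Psi(-v))^{-1},\qquad z\in\C_{(0,1)} .
\end{equation}
Both factors on the left are therefore invertible. Another application of Lemma \ref{lem:flow} shows that every $\hT_q(u,v)$ is invertible. Define
\[
\bW(q,z):=(q-Q)\hT_q(1,z)\ \text{ on }\C_{[0,1)},\qquad\bW(q,z):=\hT_q(z,0)^{-1}\ \text{ on }\C_{(0,1]} .
\]
The two definitions agree on $\C_{(0,1)}$ by \eqref{eq:refl} with $v=0$. Hence $\bW$ is continuous, invertible, and holomorphic inside the strip, and $\bW(q,0)=\Id$. Lemma \ref{lem:flow} gives $\hT_q(u,v)=\bW(q,u)^{-1}\bW(q,v)$ for $\Re v>0$, and continuity extends this to $\Re v=0$. This is \eqref{eq:Mellin}, and the choice $u=v+1$ gives \eqref{eq:rec}. Lemma \ref{lem:mom}, applied to the two definitions, gives \eqref{eq:growth} and
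\[
|\Gamma(z)\bW(q,z)^{-1}|\leq C(\Re z)^{-2}.
\]

Let $\mathbf V$ be another solution and put $\mathbf P:=\mathbf V\bW^{-1}$. By \eqref{eq:rec} and Morera's theorem, $\mathbf P$ extends to an entire function of period $1$. The two growth bounds and Euler's reflection formula give
\[
|\mathbf P(z)|\leq C\operatorname{dist}(\Re z,\mathbb Z)^{-2}e^{\pi|\Im z|}.
\]
The logarithm of the modulus of each entry is subharmonic, so averaging over unit discs gives $|\mathbf P(z)|\leq Ce^{\pi|\Im z|}$. All non-constant Fourier coefficients of $\mathbf P$ must then vanish, and $\mathbf P=\mathbf P(0)=\Id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
For small $\varepsilon>0$,
\[
\hT_q(z+\varepsilon,z)=(1+q)^{-\varepsilon}\Id+\frac1{\Gamma(\varepsilon)}\int_0^\infty e^{-qt}\Big(\bE[e^{-z\xi_t}I_t^{\varepsilon-1};J_t]-t^{\varepsilon-1}e^{-t}\Id\Big)\D t .
\]
By Lemma \ref{lem:mom} and dominated convergence, the integral tends to $\widehat\bh_q(z)$ as $\varepsilon\downarrow0$. Since $1/\Gamma(\varepsilon)\sim\varepsilon$ and $\bW(q,z+\varepsilon)^{-1}=\hT_q(z+\varepsilon,z)\bW(q,z)^{-1}$, we obtain \eqref{eq:ODE}.

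If the eigenvalues of an $N\times N$ matrix $A$ have positive real parts, Frullani's integral gives
\begin{equation}\label{eq:Frul}
\det A^{-1}=\exp\Big(\int_0^\infty\big(\tr e^{-tA}-Ne^{-t}\big)\frac{\D t}t\Big).
\end{equation}
By Lemma \ref{lem:mom}, $\Lambda_q$ integrates $1\wedge|y|$. Jacobi's formula, \eqref{eq:ODE}, Lemma \ref{lem:cyc} and \eqref{eq:Frul} yield
\begin{align*}
-\partial_z\log\det\bW(q,z)&=\int_0^\infty\Big(e^{-qt}\tr\bE\Big[\frac{\xi_te^{-z\xi_t}}{1-e^{-\xi_t}};J_t\Big]-Ne^{-t}\Big)\frac{\D t}t\\
&=-\log\det(q-Q)+\int\Big(\frac{ye^{-zy}}{1-e^{-y}}-1\Big)\Lambda_q(\D y).
\end{align*}
Integrate from $v\in(0,\Re z/2)$ to $z$. The resulting integrand, $\frac{e^{-vy}-e^{-zy}}{1-e^{-y}}-(z-v)$, is bounded by $C(1\wedge|y|)$ uniformly in $v$. Letting $v\downarrow0$ and using $\bW(q,0)=\Id$ gives \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
By Cramer's rule, for $z\in i\R$,
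\[
\frac{D_{k-1}(z)}{D_k(z)}=\int_0^\infty e^{-qt}\,\E_k\big[e^{z\xi_t};J_t=k,\ J_s\leq k\text{ for all }s\leq t\big]\D t .
\]
Start the MAP in state $k$, kill it at $\mathbf e_q$ or when $J$ first exceeds $k$, and observe $\xi$ only while $J=k$. This gives a killed L\'evy process, and the right-hand side is the Fourier transform of its potential measure. Its exponent is therefore $\Psi_k$, and its killing rate is $q_k:=-\Psi_k(0)>0$.

Let $W^{(k)}$ and $\Lambda^{(k)}$ be the objects of Section \ref{sec:W} for this process, that is, with $N=1$, exponent $\Psi_k+q_k$, and $q_k$ in place of $q$. By \eqref{eq:Frul}, for $z\in i\R$,
\[
\exp\int(e^{zy}-1)\Lambda_q(\D y)=\frac{\det(q-Q)}{\det(q-\Psi(z))}=\prod_k\frac{\Psi_k(0)}{\Psi_k(z)}=\exp\sum_k\int(e^{zy}-1)\Lambda^{(k)}(\D y).
\]
Uniqueness of L\'evy measures gives $\Lambda_q=\sum_k\Lambda^{(k)}$. Also $\det(q-Q)=\prod_kq_k$. Hence $\det\bW=\prod_kW^{(k)}$ by \eqref{eq:det}. Now \eqref{eq:Mellin} with $v=0$ gives the first identity in \eqref{eq:fact}. The second follows from \eqref{eq:PS} and $q_k=\phi_{k,+}(0)\phi_{k,-}(0)$.
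\end{proof}

From now on we assume (H). Put $w_0:=1$, $w_n:=g_n/n$ and $w(t):=w_{\lfloor t\rfloor}$. Letting $n\to\infty$ in Lemma \ref{lem:g}(4) gives $g_k\leq Ck^{-1/2}$. The same lemma gives, for $K\geq1$,
\begin{equation}\label{eq:w}
w_{n+1}\sim w_n,\qquad w_n=O(n^{-3/2}),\qquad\sum_{k=K}^{n-K}w_kw_{n-k}\leq CK^{-1/2}w_n .
\end{equation}
Let $\cA$ be the Banach space of matrix functions $f$ on $(0,\infty)$ with $\|f\|:=\sup_n[f]_n/w_n<\infty$. With the convention $[f']_{-1}=0$,
\begin{equation}\label{eq:conv}
[f*f']_n\leq\sum_{k=0}^n[f]_k\big([f']_{n-k}+[f']_{n-k-1}\big).
\end{equation}
So \eqref{eq:w} gives $\|f*f'\|\leq C\|f\|\|f'\|$.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $x\in(0,1)$. Apply Lemma \ref{lem:ext} with $\varphi(y)=e^{-xy}$ and $i=j$, then Lemma \ref{lem:cyc}, and then Lemma \ref{lem:g}(2). This gives
\[
\int_{t-7/2}^{t-5/2}\E_k\Big[\frac{e^{-x\xi_s}}{I_s};J_s=l\Big]\D s\leq\frac Ct\tr\bE\Big[\frac{(1+|\xi_t|)\,\xi_te^{-x\xi_t}}{1-e^{-\xi_t}};J_t\Big]\leq Cw(t),
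\]
locally uniformly in $x$. Together with Lemma \ref{lem:mom} for bounded times, this shows that $\|\bh(z)\|$ is locally bounded on $\C_{(0,1)}$.

Put $\gamma_s(t):=t^{s-1}e^{-t}/\Gamma(s)$. Then $\gamma_s\Id\in\cA$ for $\Re s>0$, and $\widehat{\gamma_s}(q)=(1+q)^{-s}$. The series
\[
\gamma_{u-v}\Id+\gamma_{u-v}*\sum_{n\geq1}\int_v^u\!\D z_1\int_v^{z_1}\!\D z_2\cdots\int_v^{z_{n-1}}\!\D z_n\ \bh(z_1)*\dots*\bh(z_n),
\]
with integrals along the segment from $v$ to $u$, converges in $\cA$, because its $n$th term has norm at most $C^n/n!$. Its Laplace transform is the Picard series of \eqref{eq:ODE}, and so equals $\hT_q(u,v)$. Hence the sum is $\bT(u,v)$, and $\bT(u,v)\in\cA$. At $q=0$ the same series shows that $\hT_0(u,v)$ is the flow of the linear equation $\mathbf Y'=\widehat\bh_0(z)\mathbf Y$, whose coefficient is holomorphic. It is therefore invertible and holomorphic in $u$.
\end{proof}

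We shall also need a lower bound. There are $c,y_0>0$ such that, for all $i,j$ and all $y\geq y_0$,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac1{w(t)}\E_i\Big[\frac{e^{-|\xi_t-y|}}{1+I_t};J_t=j\Big]\geq c .
\end{equation}
To see this, apply Lemma \ref{lem:ext} with $\varphi(x)=e^{-|x-y|}/(1+|x|)$ and $k=l$, and sum over $k$. We have $x/(1-e^{-x})\geq(1+x)/2$ for $x\geq0$. So, by Lemma \ref{lem:cyc}, the left-hand side is at least
\[
\frac1{2t}\int_{t-7/2}^{t-5/2}\E_N\big[e^{-|\xi_s-y|};\xi_s\geq0,J_s=N\big]\D s .
\]
For $x<0<y$ we have $e^{-|x-y|}=e^{-y}e^{-|x|}$. By Lemma \ref{lem:g}(2) and (3), the integrand is thus at least $(c-Ce^{-y})g(s)$ for large $s$. This proves \eqref{eq:lower}.

\section{Proofs on exponential functionals}\label{sec:proofI}

Throughout this section (H) holds. Put
\[
\bm(z;t):=\bT(z,0;t)\one=\frac1{\Gamma(z)}\big(\E_i[I_t^{z-1}]\big)_i,\qquad m_n:=[m]_n .
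\]
Then $m=\sqrt\pi\,|\bm(\frac12)|$. For real $z$ the entries of $\bm(z;t)$ decrease in $t$. We state and prove three propositions before turning to the theorem.

\begin{proposition}\label{prop:rate}
Relation \eqref{eq:rate} holds. In particular $\int_0^\infty m(t)\D t<\infty$ if and only if $X$ drifts to $-\infty$.
\end{proposition}

\begin{proof}
Let $A(q):=\int_0^\infty e^{-qt}\E_N[I_t^{-1/2}]\D t$. Let $A^*$, $A_X$ and $A_{-X}$ be the same transform for the dual MAP, for $X$ and for $-X$.

By Theorem \ref{thm:kernel}, the entries of $\hT_q(\frac12,\frac14)$ and $\hT_q(\frac34,\frac12)$ lie between two positive constants for $q\in(0,1]$. By Lemma \ref{lem:flow}, the rows of $\hT_q(\frac12,0)$ are then comparable with each other, and so are the columns of $\hT_q(1,\frac12)$. Hence $\widehat m\asymp A$. By \eqref{eq:refl}, $\varpi\hT_q(1,\frac12)\hT_q(\frac12,0)\one=1/q$, and time reversal turns this into
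\[
A(q)A^*(q)\asymp1/q .
\]
By \eqref{eq:embed}, the inequality $L_t\leq t$ and the compensation formula,
\[
A(q)\leq\E\int_0^\infty e^{-q\ell}(I^X_\ell)^{-1/2}\D\tau_\ell=A_X(q)/\varpi_N .
\]
The exponent of $X$ is a Schur complement in $\Psi$, so the embedded process of the dual has the law of $-X$. Therefore $A^*\leq A_{-X}/\varpi_N$ as well. Formulae \eqref{eq:Mellin} and \eqref{eq:det} with $N=1$ give
\begin{equation}\label{eq:AX}
A_X(q)=\sqrt{\pi/q}\,\exp\Big(\int_0^\infty e^{-qt}\,\E\Big[\frac1{1+e^{-X_t/2}}-\frac12\Big]\frac{\D t}t\Big).
\end{equation}
In particular $A_XA_{-X}=\pi/q$. The two upper bounds are thus sharp up to constants, and $\widehat m\asymp A_X$.

As $X$ is not deterministic, the Kolmogorov--Rogozin inequality gives $\E[e^{-|X_t|/2}]=O(t^{-1/2})$. Hence $\E[1/(1+e^{-X_t/2})]=\Pb(X_t\geq0)+O(t^{-1/2})$, and \eqref{eq:AX} implies \eqref{eq:rate}. The last claim is the criterion of \cite[Theorem VI.12]{Ber}.
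\end{proof}

\begin{proposition}\label{prop:key}
We have
\[
\varepsilon_K:=\sup_{n\geq K}\frac1{m_n}\sum_{k=K}^nw_km_{n-k}\longrightarrow0\qquad\text{as }K\to\infty .
\]
In particular $w_n=o(m_n)$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $\int m<\infty$.} Fix $v\in(0,\frac14]$ and put
\[
f_j(t):=\sum_i\E_i\big[I_t^{-1/2}(I_t^*)^{-v};J_t=j\big].
\]
By Lemma \ref{lem:flow}, $m$ is a positive multiple of $\sum_jf_j*\bm_j(v)$. It is enough to prove that
\begin{equation}\label{eq:goal}
w^K*f_j\leq C_*v\,f_j\qquad\text{for all large }K,
\end{equation}
where $w^K$ is the restriction of $w$ to $[K,\infty)$ and $C_*$ does not depend on $v$. Indeed, \eqref{eq:goal} gives $w^K*m\leq C_*v\,m$. Integrating this over $[n,n+2]$ gives $\varepsilon_K\leq2C_*v$, and $v$ is arbitrary.

We first bound $f_j$ from below. We have $I_t^{-1/2}(I_t^*)^{-v}\geq e^{-v\xi_t}/(1+I_t)$. Also, with $c$ independent of $v$,
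\[
e^{-vx}\geq c\sum_{l=0}^{\lfloor1/v\rfloor}e^{-|x-y_0-l|},\qquad x\in\R .
\]
So \eqref{eq:lower} gives $f_j(t)\geq c'w(t)/v$ for all large $t$, with $c'$ independent of $v$.

Next, $(I^*_t)^{-v}\leq1+(I_t^*)^{-1/4}$. By Theorem \ref{thm:kernel} and the assumption of this case, $\int f_j\leq C_1$ with $C_1$ independent of $v$. That theorem also gives $[f_j]_n\leq C_vw_n$. Let $K\geq K_0$ be integers and let $t\geq K$. By \eqref{eq:w},
\[
(w^K*f_j)(t)\leq\int_0^{K_0}f_j(s)w(t-s)\D s+C\,C_vK_0^{-1/2}w(t).
\]
Choose $K_0$ so that the last term is at most $w(t)$. Then choose $K$ so large that $w(t-s)\leq2w(t)$ for $s\leq K_0$ and $t\geq K$, and that the lower bound on $f_j$ holds for $t\geq K$. We obtain $w^K*f_j\leq(2C_1+1)w^K\leq(2C_1+1)(v/c')f_j$, which is \eqref{eq:goal}.

\textbf{Case 2: $\int m=\infty$.} For $0<x<b$, direct integration gives
\[
\int_x^b\!\int_0^x\frac{\D y\,\D y'}{y^{1/2}(y'-y)^{3/2}(b-y')^{1/2}}=\int_x^b\frac{2\sqrt x\,\D y'}{y'\sqrt{(y'-x)(b-y')}}=\frac{2\pi}{\sqrt b}.
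\]
Take $x=I_K$ and $b=I_t$ with $t>K$, and substitute $y=I_s$, $y'=I_{s'}$. We obtain the pathwise identity
\begin{equation}\label{eq:straddle}
\int_0^K\!\int_K^tI_s^{-1/2}\cdot e^{-(\xi_{s'}-\xi_s)/2}I_{s,s'}^{-3/2}\cdot I_{s',t}^{-1/2}\,\D s'\,\D s=2\pi I_t^{-1/2}.
\end{equation}
Let $\mathbf G(t):=\bE[e^{-\xi_t/2}I_t^{-3/2};J_t]$ be the kernel of the middle factor. We have
\[
\frac{e^{-|\xi_t-y_0|}}{1+I_t}\leq e^{y_0}\big(e^{-\xi_t/2}I_t^{-3/2}\big)^{1/3}\big(e^{-\xi_t/4}I_t^{-3/4}\big)^{2/3},
\]
and the last bracket is the integrand of $\bT(\frac12,\frac14)$. By H\"older's inequality, \eqref{eq:lower} and Theorem \ref{thm:kernel}, $[\mathbf G_{ij}]_k\geq cw_k$ for all $i,j$ and all large $k$.

Now let $K$ be a large integer and $n\geq K$. Take expectations in \eqref{eq:straddle}, sum over the initial state, keep only $s'-s\geq K$, and integrate over $t\in[n,n+3]$. The Markov property at $s$ and $s'$ gives
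\[
6\pi m_n\geq c\sum_{l<K}m_l\sum_{k=K}^{n-l}w_km_{n-l-k},
\]
with $c$ independent of $K$. If $K'\geq2K$ is large enough, then $w_{k-l}\geq w_k/2$ for all $k\geq K'$ and $l<K$. Therefore $\varepsilon_{K'}\leq C/\sum_{l<K}m_l$, and this tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:flow}
For $z\in\C_{(0,1)}$ we have $\bm(z;t)=O(m(t))$ and $\bm(z;t+s)-\bm(z;t)=o(m(t))$, locally uniformly in $s$. For real $v\in(0,\Re z)$,
\begin{equation}\label{eq:star}
\bm(z;t)=\hT_0(z,v)\,\bm(v;t)+o(m(t)).
\end{equation}
Moreover, $|\bm(v;t)|\leq Cm(t)$ for all $t\geq1$ and $v\in(0,\frac14]$, with $C$ independent of $v$.
\end{proposition}

\begin{proof}
Let $x\in(0,1)$ and $R>0$. We have $I_{t+2}=I_t(1+I_{t,t+2}/I_t^*)$, and $1-(1+y)^{x-1}\leq1\wedge y\leq y^{x/2}$ for $y\geq0$. Hence
\[
I_t^{x-1}-I_{t+2}^{x-1}\leq I_t^{x-1}\one_{\{I_{t,t+2}>R\}}+R^{x/2}I_t^{x-1}(I_t^*)^{-x/2}.
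\]
The Markov property and Theorem \ref{thm:kernel} for $\bT(x,x/2)$ give
\begin{equation}\label{eq:long}
[\bm(x)]_n-[\bm(x)]_{n+2}\leq\max_k\Pb_k(I_2>R)\,[\bm(x)]_n+C_Rw_n .
\end{equation}
Take $x=\frac12$. Since $w_n=o(m_n)$ and $R$ is arbitrary, $m_{n+2}\sim m_n$. By monotonicity, $m(t+s)\sim m(t)\sim m_{\lfloor t\rfloor}$.

For $x<\frac12$ and $t\geq1$, Lemma \ref{lem:flow} and monotonicity give, entrywise,
\[
\bm(\tfrac12;t)\geq\Big(\int_0^1\bT(\tfrac12,x;s)\D s\Big)\bm(x;t).
\]
The matrix in brackets has positive entries which are continuous in $x\in[0,\frac12)$. So $\bm(x;t)=O(m(t))$, uniformly for $x\leq\frac14$. For $x>\frac12$ we have $\bm(x)=\bT(x,\frac12)*\bm(\frac12)$. Theorem \ref{thm:kernel}, \eqref{eq:conv} and Proposition \ref{prop:key} then give $[\bm(x)]_n=O(m_n)$, and so $\bm(x;t)=O(m(t))$ by monotonicity.

Now \eqref{eq:long} and monotonicity give $\bm(x;t+s)-\bm(x;t)=o(m(t))$ for every $x\in(0,1)$. Both estimates extend to complex $z$ with real part $x$, because
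\[
\big|I_t^{z-1}-I_{t+s}^{z-1}\big|\leq\frac{|1-z|}{1-x}\big(I_t^{x-1}-I_{t+s}^{x-1}\big),\qquad s\geq0 .
\]

Finally, integrate $\bm(z)=\bT(z,v)*\bm(v)$ over $[t,t+1]$. The left-hand side becomes $\bm(z;t)+o(m(t))$. On the right, the part of $\bT(z,v)$ on $(0,K)$ contributes
\[
\Big(\int_0^K\bT(z,v;s)\D s\Big)\bm(v;t)+o(m(t)).
\]
By Theorem \ref{thm:kernel} and \eqref{eq:conv}, the remaining part is at most $C\varepsilon_Km(t)$. Letting $K\to\infty$ proves \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Item (1).} For $v<\frac12$, relation \eqref{eq:star} with $z=\frac12$ shows that $|\bm(v;t)|\asymp m(t)$. For real $z>v$ the entries of $\hT_0(z,v)$ are positive. So \eqref{eq:star} gives $\E_i[I_t^{z-1}]\asymp m(t)$ for each $i$. The other two claims have been proved above.

We use the following observation in both remaining items. Suppose that, along a sequence of times, $\E_i[I_t^{z-1}]/m(t)$ converges to a continuous function of $z\in\C_{(0,1)}$. By L\'evy's continuity theorem in the variable $\log x$, the measures $x^{-a}\Pb_i(I_t\in\D x)/m(t)$ then converge weakly on $(0,\infty)$, for each $a\in(0,1)$. Hence $\E_i[F(I_t)]/m(t)$ converges for admissible $F$ to the integral of $F$ against the measure with the limiting Mellin transform.

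\textbf{Item (2).} For $v\in(0,\frac14]$ put
\[
\rho_{ij}(v):=\int_0^\infty\E_i\big[I_t^{-1/2}(I_t^*)^{-v};J_t=j\big]\D t,\qquad\rho_i(v):=\sum_j\rho_{ij}(v).
\]
By Fatou's lemma, item (1) and Proposition \ref{prop:rate}, $\rho_i(v)\to\infty$ as $v\downarrow0$. We claim that
\begin{equation}\label{eq:rank}
\rho_{ij}(v)/\rho_i(v)\to\varpi_j .
\end{equation}
Given $\varepsilon\in(0,1)$, choose $s>0$ and $R\geq1$ such that $\Pb_k(I_s\leq R,\xi_s\leq R,J_s=j)\geq(1-\varepsilon)\varpi_j$ for all $k,j$. Suppose that $I_t^*\geq R/\varepsilon$ and that the path on $[t,t+s]$ lies in this event. Then $I_{t+s}\leq(1+\varepsilon)I_t$. So the weight $e^{-v\xi}I^{-1/2-v}$ at time $t+s$ is at least $e^{-vR}/(1+\varepsilon)$ times its value at time $t$. The event $\{I^*_t<R/\varepsilon\}$ contributes at most $(R/\varepsilon)^{1/4}\rho_i(\frac14)$ to $\rho_i(v)$. Thus
\[
\rho_{ij}(v)\geq\frac{1-\varepsilon}{1+\varepsilon}\,e^{-vR}\,\varpi_j\Big(\rho_i(v)-(R/\varepsilon)^{1/4}\rho_i(\tfrac14)\Big).
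\]
It follows that the lower limit in \eqref{eq:rank} is at least $\varpi_j$. Both sides of \eqref{eq:rank} sum to one over $j$, so the claim holds.

Let $\bc$ be a limit point of $\bm(\frac12;t)/m(t)$. By \eqref{eq:star}, for each small $v$ the vector $\bc$ is a non-negative combination of the columns of $(\rho_{ij}(v))$. By \eqref{eq:rank}, $c_i/c_k=\lim_{v\downarrow0}\rho_i(v)/\rho_k(v)$. As $|\bc|=1/\sqrt\pi$, the limit point is unique. Using \eqref{eq:star} twice, with $v<\min(\frac12,\Re z)$, we obtain
\[
\bm(z;t)/m(t)\longrightarrow\hT_0(z,v)\hT_0(\tfrac12,v)^{-1}\bc .
\]
The limit is holomorphic in $z$, so the observation above yields the measures $\nu_i$. They are non-zero by item (1). The Laplace transform of $\bm(z;\cdot)$ is $\bW(q,z)^{-1}\one$, and $\widehat m(q)\to\infty$ as $q\downarrow0$. The ratio of the Laplace transforms therefore has the same limit as the ratio of the functions. This is the stated formula.

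\textbf{Item (3), the expansion.} Here $m$ is integrable. So $\hT_0(z,0):=\int_0^\infty\bT(z,0;t)\D t$ converges absolutely and is the limit of $\bW(q,z)^{-1}$. The matrix $\Gamma(z)\hT_0(z,0)$ is the Mellin transform of $(\nu_{ij})$. For $v\leq\frac14$ and $R\geq1$, Proposition \ref{prop:flow} gives, entrywise,
\[
\hT_q(v,0)\leq\hT_0(v,0)\leq e^{qR}\,\hT_q(v,0)+C\int_R^\infty m(t)\D t .
\]
As $v\downarrow0$, $\hT_q(v,0)=\bW(q,v)^{-1}\to\Id$. Letting $v\downarrow0$, then $q\downarrow0$, and then $R\to\infty$, we obtain
\begin{equation}\label{eq:id}
\lim_{v\downarrow0}\hT_0(v,0)=\Id .
\end{equation}
Hence $\hT_0(z,0)=\hT_0(z,v)\hT_0(v,0)$ is invertible, as we see by taking $v$ small. This proves the claims about $\bW(0,z)$.

Put $\tilde\br(t):=\hT_0(\frac12,0)^{-1}\bm(\frac12;t)$, so that $|\tilde\br|\asymp m$. For $v<\frac12$, relation \eqref{eq:star} with $z=\frac12$ gives $\bm(v;t)=\hT_0(v,0)\tilde\br(t)+o(m(t))$. Using \eqref{eq:star} once more,
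\[
\bm(z;t)=\hT_0(z,0)\,\tilde\br(t)+o(m(t)),\qquad z\in\C_{(0,1)} .
\]
Every limit point $\bc$ of $\tilde\br/m$ satisfies $\hT_0(v,0)\bc\geq0$ for all real $v$. So $\bc\geq0$ by \eqref{eq:id}. Thus $r_j:=\max(\tilde r_j,0)$ differs from $\tilde r_j$ by $o(m)$. The observation above, applied along sequences on which $\br/m$ converges, proves \eqref{eq:main}.

\textbf{Item (3), the rates.} Let $\cL$ be the generator of $(\xi,J)$. For $M>1$ write
\[
\cL f(0,j)=\cL^Mf(0,j)+\sum_k\int_{(M,\infty)}f(x,k)\Pi_{jk}(\D x).
\]
By Taylor's formula, $\cL^Mf(0,j)$ is continuous under bounded pointwise convergence of $f,f',f''$ on $(-\infty,M]$.

For $\bc\in\R^N$ put $u^{\bc}_t(x,j):=\E_j[c_{J_t}\exp(-e^{-x}I_t)]$, so that $u=u^{\one}$. This function is smooth in $x$ with bounded derivatives. The Feynman--Kac backward equation gives
\begin{equation}\label{eq:FK}
u^{\bc}_t(0,j)-u^{\bc}_s(0,j)=\int_s^t\big(\cL u^{\bc}_r-u^{\bc}_r\big)(0,j)\,\D r .
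\end{equation}
The function $\exp(-e^{-x}y)$ and its first two $x$-derivatives are bounded by $Ce^{x/2}y^{-1/2}$. In particular they are admissible functions of $y$.

Let $t_n\to\infty$ be such that $\br(t_n)/m(t_n)\to\bc$, and put $U^{\bc}:=\int_0^\infty u^{\bc}_s\D s$. By \eqref{eq:main} and Proposition \ref{prop:flow}, $m(t_n)^{-1}\int_{t_n}^{t_n+1}u_s\D s\to U^{\bc}$. The convergence holds together with two derivatives, and it is bounded on $(-\infty,M]$. Also $u_{t_n+1}(0,j)-u_{t_n}(0,j)=o(m(t_n))$. So \eqref{eq:FK} for $u$ gives
\[
\frac1{m(t_n)}\int_{t_n}^{t_n+1}\beta_j(s,M)\D s\longrightarrow\big(U^{\bc}-\cL^MU^{\bc}\big)(0,j).
\]
The same holds on $[t_n-1,t_n]$, and $\beta_j$ decreases in time. Hence $\beta_j(t_n,M)/m(t_n)$ has this limit too.

On the other hand, take $s=0$ and $t\to\infty$ in \eqref{eq:FK} for $u^{\bc}$. Monotone convergence in the large-jump term gives
\[
\big(U^{\bc}-\cL^MU^{\bc}\big)(0,j)=c_j+\sum_k\int_{(M,\infty)}U^{\bc}(x,k)\Pi_{jk}(\D x).
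\]
This identity holds for every $\bc\geq0$, and in particular it shows that the integral is finite for $\bc=\one$. Since $U^{\bc}\leq|\bc|U^{\one}$, the integral tends to $0$ as $M\to\infty$, uniformly over the limit points $\bc$. This proves \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
The second alternative of (H) holds. We first show that, for some $c_0>0$,
\begin{equation}\label{eq:lin}
u_t(x,k)\leq C(1+x)\oPi(t),\qquad0\leq x\leq c_0t,\quad t\geq1 .
\end{equation}
Relabel the states so that $k=N$. We have $\Pb_N(L_t<\varpi_Nt/2)\leq Ce^{-\delta t}$. By \eqref{eq:embed} and regular variation, it suffices to prove \eqref{eq:lin} for the L\'evy process $X$, which has finite negative mean.

A jump of $X$ is either a jump of $\xi$ in state $N$ or the increment of $\xi$ over an excursion of $J$ from $N$. Given the states visited, the latter is a sum of independent terms with right tails $O(\oPi)$. The number of terms has a geometric tail. So, by Kesten's bound for subexponential laws \cite{FKZ}, the L\'evy measure $\Pi_X$ has right tail $O(\oPi)$.

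Let $\zeta_x$ be the lifetime of $x+X$ killed at rate $e^{-x-X}$. The first passage time of $X$ below $-x$ has mean $O(1+x)$, and $\E[\zeta_0]<\infty$ by \eqref{eq:AX}. So $\E[\zeta_x]\leq C(1+x)$. Let $Y$ be $X$ with its jumps larger than $\eta t$ removed. By the compensation formula,
\[
\Pb(\zeta_x>t)\leq\E[\zeta_x]\,\Pi_X((\eta t,\infty))+\E\big[\exp(-e^{-x}I^Y_t)\big].
\]
Take $c_1:=|\E[X_1]|/4$ and $x\leq c_1t$. Considering only the part of $I_t^Y$ on $[t-1,t]$, and using Lemma \ref{lem:mom}, we bound the last term by $\Pb(Y_{t-1}\geq-2c_1t)+Ce^{-c_1t/2}$.

Choose $p\in(1,\alpha\wedge2)$ and $\kappa\in(0,p-1)$, and put $\theta:=\kappa\log t/(\eta t)$. Since $e^y-1-y\leq y^pe^y$ for $y\geq0$,
\[
\log\E[e^{\theta Y_1}]\leq\theta\,\E[X_1]+o(\theta)+\theta^pt^\kappa\int_1^\infty y^p\,\Pi_X(\D y)=\theta\big(\E[X_1]+o(1)\big).
\]
Markov's inequality gives $\Pb(Y_{t-1}\geq-2c_1t)\leq t^{-\kappa c_1/\eta}$ for large $t$. For small $\eta$ this is $o(\oPi(t))$, and \eqref{eq:lin} follows.

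By the law of large numbers, $t^{-1}\log I_t\to|\mu|$ almost surely. So, for each $\varepsilon>0$, $u_t(x,k)\to1$ uniformly on $x\geq(|\mu|+\varepsilon)t$, and $u_t(x,k)\to0$ uniformly on $x\leq(|\mu|-\varepsilon)t$. The measures $\Pi_{jk}$ give mass $O(\varepsilon)\oPi(t)$ to the interval between these two levels. Together with \eqref{eq:lin}, this gives
\[
\limsup_{t\to\infty}\frac{|\beta_j(t,M)-\oPi_j(|\mu|t)|}{\oPi(t)}\leq C\sum_k\int_{(M,\infty)}(1+x)\Pi_{jk}(\D x).
\]
The right-hand side tends to $0$ as $M\to\infty$. By \eqref{eq:jump}, $r_j(t)=\oPi_j(|\mu|t)+o(m(t)+\oPi(t))$. Summing over $j$ gives $m\asymp\oPi$, and the corollary follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simplex}]
(1) The first marginal of $\lambda^{\bc}$ is proportional to $(\varpi_i(\bW(0,1-a)^{-1}\bc)_i)_i$. It determines $\bc\in\Delta$, since the matrix is invertible. The rest follows from \eqref{eq:main} and the compactness of $\Delta$.

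(2) The function $\br/|\br|$ is continuous for large $t$, so its limit set is closed and connected. Conversely, let $\mathcal K\subset\Delta$ be non-empty, closed and connected. For each $n$ there is a finite chain in $\mathcal K$, starting and ending at a fixed point, whose steps are shorter than $1/n$ and which passes within $1/n$ of every point of $\mathcal K$. Run through these chains one after another along line segments, at speed $1/n$ on the $n$th chain. This gives a path $\bc:[0,\infty)\to\Delta$ with speed tending to zero and limit set $\mathcal K$.

Let $\xi$ make no jumps at the transitions of $J$. In state $j$, let it be the sum of a drift $-2$ and a compound Poisson process with L\'evy density $c_j(\log x)x^{-3}$ on $(1,\infty)$. Then $\mu<0$, $\oPi(x)=x^{-2}/2$ for $x\geq1$, and $\oPi_j(x)=(c_j(\log x)+o(1))\oPi(x)$. The proof of Corollary \ref{cor:RV} shows that $\br/|\br|$ has limit set $\mathcal K$.

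(3) Let the other vertex be the $j$th. Along two sequences of times, the law in question converges to multiples of $x^{-a}\nu_{ii}(\D x)$ and of $x^{-a}\nu_{ij}(\D x)$. By \eqref{eq:id}, as $v\downarrow0$, the quantity $\Gamma(v)^{-1}\int x^{v-1}\nu_{il}(\D x)$ tends to $1$ for $l=i$ and to $0$ for $l=j$. So the two non-zero measures are not proportional.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

Irreducibility of $J$ gives constants $M_0,c>0$ such that
\begin{equation}\label{eq:quiet}
\Pb_i\Big(\sup_{r\leq s}|\xi_r|\leq M_0,\ J_s=j\Big)\geq c\qquad\text{for all }i,j\text{ and }s\in[1,2].
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Up to time $t$, a transition of $J$ or a jump of modulus larger than $1$ has probability $O(t)$. Doob's inequality for the remaining part gives
\begin{equation}\label{eq:Doob}
\Pb_i\Big(\sup_{s\leq t}|\xi_s|>\varepsilon\Big)\leq Ct\varepsilon^{-2},\qquad\varepsilon,t\in(0,1].
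\end{equation}
This implies the bound on $\E_i[1\wedge|\xi_t|]$.

Let $\sigma$ be the exit time of $\xi$ from $[-1,1]$. Then $I_t\geq e^{-1}(\sigma\wedge t)$ and $\Pb_i(\sigma<s)\leq Cs$. Hence $\E_i[I_t^{-a}]\leq C(1-a)^{-1}(1\wedge t)^{-a}$. By duality the same holds for $I_t^*$. Now $I_t\geq I_{t/2}$ and $I_t^*\geq e^{\xi_t-\xi_{t/2}}I_{t/2,t}$, so the Markov property at $t/2$ gives the first bound.

For the last claim put $Z:=(I_t/t)^{u-1}(I^*_t/t)^{-v}$. By the first bound, $Z$ is bounded in $L^p$ for some $p>1$, uniformly in $t\leq1$ and in $u,v$. By \eqref{eq:Doob}, outside an event of probability $O(t^{1/2})$ the chain $J$ is constant and $|\xi|\leq t^{1/4}$ on $[0,t]$. There $Z=1+O(t^{1/4})$. H\"older's inequality handles the exceptional event.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:g}]
Put $\Phi_t(x):=\E_N[e^{-|\xi_t-x|};J_t=N]$. Its logarithm is $1$-Lipschitz in $x$.

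\textbf{Step 1: $\Phi_t(0)=e^{-o(t)}$.} The function $t\mapsto\Phi_t(0)$ is supermultiplicative and locally bounded away from zero. So $t^{-1}\log\Phi_t(0)\to-\lambda$ for some $\lambda\geq0$. Suppose that $\lambda>0$. Changing variables to the occupation time, and using $\tau_\ell\geq\ell$,
\[
\int_0^\infty e^{\lambda\ell/2}\,\E[e^{-|X_\ell|}]\D\ell\leq\int_0^\infty e^{\lambda t/2}\Phi_t(0)\D t<\infty .
\]
But (H) implies $\E[e^{\theta X_1}]\geq1$ for all real $\theta$. Cram\'er's theorem on the line, which needs no moment assumption \cite[Theorem 2.2.3]{DZ}, then gives $\Pb(|X_n|<\varepsilon n)=e^{-o(n)}$ for every $\varepsilon>0$. So $\E[e^{-|X_\ell|}]=e^{-o(\ell)}$, a contradiction.

\textbf{Step 2: two types of steps.} The law of $\xi_1$ under $\Pb_N(\,\cdot\,|J_1=N)$ is not a point mass. Otherwise there would be $b\in\R$ such that $\xi_t=bt$ almost surely on $\{J_t=N\}$ for $t=1,\frac12,\frac13,\dots$. Since $(e^{t\Psi(z)})_{NN}$ is entire in $t$, this would hold for all $t$. Then $X=b\tau$, which contradicts (H).

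Fix points $x_0<x_1$ in the support of this law, put $d:=x_1-x_0$, and let $0<\varepsilon<d/4$. For $l\in\{0,1\}$, say that step $k$ has \emph{type} $l$ if $J_{k-1}=J_k=N$ and $|\xi_k-\xi_{k-1}-x_l|<\varepsilon$. Let $p_l>0$ be the $\Pb_N$-probability that step $1$ has type $l$. Let $S_l(n)$ be the number of steps of type $l$ among the first $n$, and let $S(n):=\#\{0\leq k\leq n:J_k=N\}$.

Write $e^{\pm\varepsilon}$ for a quantity in $[e^{-\varepsilon},e^\varepsilon]$. By the standard exponential bounds for finite Markov chains, outside an event of probability at most $Ce^{-\delta n}$,
\begin{equation}\label{eq:typ}
S(n)=n\varpi_Ne^{\pm\varepsilon},\qquad S_l(n)=n\varpi_Np_le^{\pm\varepsilon},\qquad S_l(n+1)=n\varpi_Np_le^{\pm\varepsilon}.
\end{equation}

\textbf{Step 3: items (1)--(3).} Delete one step of type $l$ from a path of length $n+1$. The Markov property gives
\[
\E_N\big[S_l(n+1)e^{-|\xi_{n+1}-x-x_l|};J_{n+1}=N\big]=p_le^{\pm\varepsilon}\,\E_N\big[S(n)e^{-|\xi_n-x|};J_n=N\big].
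\]
By \eqref{eq:typ}, each of $\Phi_{n+1}(x+x_l)$ and $\Phi_n(x)$ is at most $e^{3\varepsilon}$ times the other plus $Ce^{-\delta n}$, uniformly in $x$. Comparing $l=0$ with $l=1$,
\begin{equation}\label{eq:shift}
\Phi_n(x\pm d)\leq e^{6\varepsilon}\Phi_n(x)+Ce^{-\delta n},\qquad x\in\R .
\end{equation}
By Step 1, and since $\varepsilon$ is arbitrary, $\Phi_{n+1}(x+x_0)\sim\Phi_n(x)\sim\Phi_n(x+d)$ locally uniformly in $x$.

Put $g_n:=\int_0^d\Phi_n(x)\D x$. Then $g_n\asymp\Phi_n(0)$, and
\[
g_{n+1}\sim\int_{-x_0}^{d-x_0}\Phi_n(x)\D x\sim g_n .
\]
This is (1). Reducing $y$ modulo $d$ gives (3) along integer times.

Iterating \eqref{eq:shift} and using Step 1 gives $\Phi_n(x)\leq C_\varepsilon e^{6\varepsilon|x|/d}g_n$ for all $x$ and $n$. For $\varepsilon'\in(0,1]$ we have $e^{-\varepsilon'|y|}\leq C\int e^{-\varepsilon'|x|}e^{-|y-x|}\D x$. Choosing $\varepsilon$ small, we deduce that
\[
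\E_N[e^{-\varepsilon'|\xi_n|};J_n=N]\leq C_{\varepsilon'}g_n .
\]
To pass to real times and arbitrary states, attach a piece of path as in \eqref{eq:quiet} at each end and use (1). This proves (2) and (3).

\textbf{Step 4: item (4).} By (1) we may assume that $k$ is large. Fix $\varepsilon<d/4$. By Step 1 and \eqref{eq:typ} there is $\eta>0$ such that, for large $n$, at least half of $\Phi_n(0)$ comes from paths with $S_0(n),S_1(n)\geq\eta n$.

Consider paths of length $k+n$. Let $n_1$ and $n_2$ be the numbers of typed steps among the first $k$ and the last $n$ steps. Let $\mathcal T$ be the event that $n_1\geq2\eta k$, $n_2\geq2\eta n$, and $S_l:=S_l(k+n)\geq\eta n$ for $l=0,1$. Concatenating paths, and using $e^{-|x|-|y|}\leq e^{-|x|/2}e^{-|x+y|/2}$,
\begin{equation}\label{eq:concat}
g_kg_n\leq C\,\E_N\big[e^{-|\xi_k|/2}e^{-|\xi_{k+n}|/2};\mathcal T,\ J_{k+n}=N\big].
\end{equation}
Let $\mathcal G$ be generated by $J_0,\dots,J_{k+n}$, the set of typed steps, the increments of all other steps, and, for each type, the list of its increments in order of appearance. Both $\mathcal T$ and $\xi_{k+n}$ are $\mathcal G$-measurable.

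Given $J_0,\dots,J_{k+n}$, the increments of the steps from $N$ to $N$ are i.i.d. So, given $\mathcal G$, all arrangements of the two types on the typed steps are equally likely. The number $H$ of steps of type $1$ among the first $k$ is then hypergeometric. On $\mathcal T$ its variance is
\[
\frac{n_1n_2S_0S_1}{(n_1+n_2)^2(n_1+n_2-1)}\geq\frac{\eta^4k}2 .
\]
A hypergeometric variable is a sum of independent Bernoulli variables \cite{VM}, so the atoms of $H$ are at most $Ck^{-1/2}$. Given $\mathcal G$, the value $\xi_k$ is a function of $H$, and it increases by at least $d-2\varepsilon>d/2$ when $H$ increases by one. Hence $\E_N[e^{-|\xi_k|/2}\,|\,\mathcal G]\leq Ck^{-1/2}$ on $\mathcal T$. Inserting this in \eqref{eq:concat} and using (2) proves (4).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
For $r\in[1,2]$ and $r'\in[t-2,t-1]$, let $\Omega_{r,r'}$ be the event that $|\xi_s|\leq M_0$ on $[0,r]$ and $|\xi_s-\xi_{r'}|\leq M_0$ on $[r',t]$. By \eqref{eq:quiet} and the Markov property,
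\[
c^2\,\E_k\Big[\frac{\varphi(\xi_{r'-r})}{I_{r'-r}};J_{r'-r}=l\Big]\leq\E_i\Big[\frac{\varphi(\xi_{r'}-\xi_r)}{I_{r,r'}};\Omega_{r,r'},J_t=j\Big]\leq C\,\E_i\Big[\frac{\varphi(\xi_t)}{I_{r'}-I_r};\Omega_{r,r'},J_t=j\Big].
\]
Integrate over $(r,r')$. The density of $r'-r$ is at least $\frac12$ on $[t-\frac72,t-\frac52]$. So it suffices to prove, with $y:=\xi_t$, the pathwise bound
\begin{equation}\label{eq:path}
\iint\frac{\one_{\Omega_{r,r'}}}{I_{r'}-I_r}\,\D r\,\D r'\leq C\,\frac{1+|y|}{1+I_t}.
\end{equation}
Put
\[
\sigma:=2\wedge\inf\{s:|\xi_s|>M_0\},\qquad\sigma':=(t-2)\vee\sup\{s\leq t:|\xi_s-y|>2M_0\},\qquad B:=I_{\sigma'}-I_\sigma .
\]
Then $1+I_t\leq C(B+1+e^{-y})$. On $\Omega_{r,r'}$, both $x:=\sigma-r$ and $x':=r'-\sigma'$ lie in $[0,1]$, and $I_{r'}-I_r\geq c(B+x+e^{-y}x')$. Finally,
\[
\int_0^1\!\int_0^1\frac{\D x\,\D x'}{B+x+e^{-y}x'}\leq C\,\frac{1+|y|}{B+1+e^{-y}}.
\]
This is clear if $B\geq1+e^{-y}$. Otherwise it follows by dropping $B$ on the left and integrating. Hence \eqref{eq:path} holds.
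\end{proof}

\end{document}
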